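\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\strain}{\boldsymbol{\varepsilon}}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\newcommand{\QED}{\hspace*{\fill}\rule{2.5mm}{2.5mm}}
\newenvironment{proof}{\noindent{\bf Proof\ }}{\QED\par\medskip}

\title{Unavoidable Coarse Problems: Sharp Lower Bounds for Robust Multilevel Methods and Universality of High-Contrast Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

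\maketitle

\tableofcontents

\begin{abstract}
Spectral coarse spaces such as GenEO make domain decomposition methods robust with respect to the coefficients, at the price of a coarse problem of uncontrolled size. Inexact coarse solves and additional levels are meant to remove this bottleneck. We prove that for linear elasticity they cannot do so in general. In dimension $d=2,3$, there are composites of two isotropic materials on a grid of $N$ voxels for which every robust two-level Schwarz method, with bounded overlap and subdomains of volume at most $s$ and of any shape, needs of the order of $N/s^{1/d}$ coarse functions. With any number of levels, some subproblem must have of the order of $N^{1-1/d}/k_1$ unknowns, where $k_1$ is the total overlap. Exact substructuring attains the first bound, and nested dissection attains the second up to a logarithm. We also prove that such composites are as hard to solve, by any algorithm, as arbitrary linear systems on a $d$-dimensional grid. A robust solver of cost $N^\beta$ would solve polynomially conditioned dense $n\times n$ systems in about $n^{2\beta}$ operations if $d=2$, and such systems with $m$ nonzero entries in about $m^{3\beta/2}$ operations if $d=3$. The results hold for conforming finite elements and for the boundary value problem itself.
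\end{abstract}

\section{Introduction}
\label{sec:introduction}

Coarse spaces built from local eigenvalue problems~\cite{EGLW,GenEO,Book,Haferssas} give Schwarz methods whose condition number does not depend on the coefficients, for systems such as linear elasticity as well as for scalar equations. The difficulty is thereby moved to the coarse problem. Nataf~\cite{Nataf} showed that this problem may be solved inexactly, with the aim of using three or more levels. Multilevel spectral methods are analyzed in~\cite{Willems,AlDaas,Bastian}. These works bound the condition number, and the dimensions of the spaces are an outcome of the computation. They leave open the question which motivates them: can a method be robust for all coefficients while solving only small problems, and thus run in nearly linear time?

For scalar isotropic diffusion, nearly linear time is achievable for every coefficient~\cite{SpielmanTeng,BHV}. We show that for elasticity large subproblems cannot be avoided, whatever the subdomains, the coarse spaces and the number of levels. This result is unconditional. We then show that a nearly linear robust solver of any other kind would be a nearly linear solver for all polynomially conditioned linear systems on a grid, including nonsymmetric and indefinite ones.

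For \emph{given} subdomains, it is well known that channels crossing the interfaces force a large coarse space~\cite{GalvisEfendiev}. A thin channel has a small volume, however, so it can be made a subdomain of its own or be treated on the next level. The modes constructed here cannot be localized in any set of small volume. They violate, for every choice of subdomains, the kernel decomposition condition of~\cite{LWXZ}. On the side of complexity, the closest work is that of Kyng and Zhang~\cite{KyngZhang}, who reduce general linear systems to plane trusses. Their bars may be long and may cross, so their matrices do not come from a mesh. For well shaped three-dimensional trusses with bounded stiffness coefficients, nested dissection~\cite{George,LRT} can on the contrary be beaten under further geometric assumptions~\cite{KPSZ}.

Several ideas are borrowed. Computing with linkages goes back to Kempe~\cite{Kempe}; see~\cite{Abel} for linkages without crossings. That high-contrast composites can imitate linkages is known in homogenization~\cite{MiltonCherkaev,CES}, and the stiffness of corner contacts is familiar from checkerboards~\cite{BerlyandKozlov}. Our nonlocalizable modes form an error correcting code whose symbols are repeated along lines. This device is used in~\cite{Baspin,LWH} to attain the bound of~\cite{BPT} for geometrically local codes. To our knowledge, the new points are an explicit composite which realizes a given linear system with a bounded number of voxels per coefficient and with polynomial error bounds, and the two consequences drawn from it.\\

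Let us describe the setting. Let $A$ be the stiffness matrix of a composite made of $N$ unit voxels in dimension $d$, and $\kappa$ the ratio of the stiffnesses of its two phases. The preconditioners of~\cite{Nataf} have the form
\begin{equation}
\label{eq:hybrid}
M^{-1}=Z\tilde E^{-1}Z^T+(I-\tilde P_0)\Big(\sum_{i=1}^J R_i^TC_iR_i\Big)(I-\tilde P_0^T),
\qquad \tilde P_0:=Z\tilde E^{-1}Z^TA .
\end{equation}
Here the columns of $Z$ span the coarse space $V_0$, the matrix $\tilde E$ is a symmetric positive definite approximation of $Z^TAZ$, $R_i$ is the restriction to a subdomain, and $C_i$ is a symmetric positive semi-definite local solver. We allow all of these to be chosen with full knowledge of $A$. Suppose that the subdomains have volume at most $s$ and that no point lies in more than $k_1$ of them. We construct a composite for which
\[
\boxed{\ \dim V_0\ \ge\ \frac{c\,N}{k_1\,s^{1/d}}\qquad\text{or}\qquad
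\cond(M^{-1}A)\ \ge\ \frac{c\,\sqrt\kappa}{k_1^2\,s^{p}}\ }
\]
where $p$ is an absolute constant (Corollary~\ref{cor:twolevel}). For any number of levels, with $k_1$ counting the subdomains of all levels, robustness requires (Corollary~\ref{cor:multilevel})
\[
\boxed{\ \text{dimension of the largest local or coarsest problem}\ \ge\ c\,N^{1-1/d}/k_1\,.\ }
\]
The composites are built in Section~\ref{sec:composite}, and these bounds are proved in Section~\ref{sec:lower}. Arbitrary algorithms are treated in Section~\ref{sec:solvers} (Theorem~\ref{th:universal}), with two layout arguments deferred to the Annex.

\section{Basic definitions}
\label{sec:basic}

Let $d\in\{2,3\}$, let $L$ be a positive integer, $\Omega:=(0,L)^d$ and $N:=L^d$. A \emph{voxel} is a closed unit cube with integer vertices. A composite is given by a union of voxels $S\subset\overline\Omega$, the stiff phase, and by a contrast $\kappa\ge1$. We set $\alpha:=\kappa$ on $S$ and $\alpha:=1$ elsewhere. For $D\subset\Omega$ let
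\[
a_D(u,v):=\int_D\alpha\,\big(2\mu\,\strain(u):\strain(v)+\lambda\,\dive u\,\dive v\big)\,dy ,
\]
where $\strain(u)$ is the symmetric gradient and $\mu>0$, $\lambda\ge0$ are fixed. We write $a:=a_\Omega$ and $\|u\|_a^2:=a(u,u)$. The letters $c$ and $C$ denote positive constants depending only on $d,\lambda,\mu$, and $p$ denotes an absolute exponent. Their values may change from line to line. For vectors, $|\cdot|$ is the Euclidean norm and $|\cdot|_\infty$ the maximum norm.

Let $V_h\subset H^1_0(\Omega)^d$ be the space of continuous fields which are multilinear on each voxel. The problem is posed in a space $V$ subject only to the following condition.

\begin{assumption}
\label{ass:V}
$V$ is a closed subspace of $H^1_0(\Omega)^d$ which contains $V_h$.
\end{assumption}

This includes refined meshes, higher order elements and $H^1_0(\Omega)^d$ itself. Nothing changes if $V_h$ is replaced by the piecewise affine fields on a subdivision of the voxels into simplices.

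\begin{definition}[Family of subspaces]
A family of subspaces consists of closed subspaces $V_1,\dots,V_J$ of $V$ and of measurable sets $\Omega_i\subset\Omega$ such that the fields of $V_i$ vanish almost everywhere outside $\Omega_i$. We denote by $k_1\ge1$ a bound for the number of sets $\Omega_i$ containing a point, valid almost everywhere, and by $P_i$ the $a$-orthogonal projection on $V_i$.
\end{definition}

The gradient of a field of $V_i$ vanishes almost everywhere outside $\Omega_i$. Hence $\|P_iu\|_a^2\le a_{\Omega_i}(u,u)$ and
\begin{equation}
\label{eq:overlap}
\sum_{i=1}^J\|P_iu\|_a^2\le k_1\|u\|_a^2 .
\end{equation}
For an open cube $Q\subset\Omega$ with integer vertices we use the seminorm
\[
|u|_Q^2:=a_Q(u,u)+\|\nabla u\|_{L^2(Q)}^2 .
\]
Korn's first inequality $\|\nabla u\|_{L^2}^2\le2\|\strain(u)\|_{L^2}^2$ shows that, for any collection of disjoint cubes,
\begin{equation}
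\label{eq:korn1}
\sum_Q|u|_Q^2\le C\|u\|_a^2,\qquad u\in H^1_0(\Omega)^d .
\end{equation}
A \emph{rigid motion} is an affine field with skew-symmetric gradient. Let $u\in H^1(Q)^d$. By Korn's second inequality, for each voxel $T\subset S\cap\overline Q$ there is a rigid motion $\rho_T$ such that
\begin{equation}
\label{eq:korn2}
\|u-\rho_T\|_{H^1(T)}\le C\|\strain(u)\|_{L^2(T)}\le C\kappa^{-1/2}|u|_Q .
\end{equation}

Two stiff voxels which touch at a corner ($d=2$) or along an edge ($d=3$) behave as if they were hinged. This is clear for $u\in V_h$. It remains true in $H^1$, although there is no trace on such a set.

\begin{lemma}
\label{lem:hinge}
Let $T,T'\subset S\cap Q$ be voxels at distance at least $1$ from $\partial Q$, and assume that $\Sigma:=T\cap T'$ has dimension $d-1$ or $d-2$. Then for all $u\in H^1(Q)^d$,
\[
\max_\Sigma|\rho_T-\rho_{T'}|\le C\kappa^{-1/4}|u|_Q .
\]
\end{lemma}
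\begin{proof}
By homogeneity we may assume $|u|_Q\le1$. If $\Sigma$ has dimension $d-1$, the claim follows from~\eqref{eq:korn2} and the trace inequality.

In the other case we use cylindrical coordinates $(r,\phi,z)$ around $\Sigma$, with $0<r<1$ and $0<z<1$; for $d=2$ the variable $z$ is absent. The voxels $T$ and $T'$ contain the sectors $0<\phi<\pi/2$ and $\pi<\phi<3\pi/2$. Let $\|\cdot\|$ be the $L^2$ norm in $(\phi,z)\in(0,\pi/2)\times(0,1)$, and set
\begin{align*}
F(r)&:=(u-\rho_T)(r,\phi,z)-(u-\rho_{T'})(r,\phi+\pi,z),\\
G(r)&:=u(r,\phi,z)-u(r,\phi+\pi,z).
\end{align*}
By~\eqref{eq:korn2}, $\int_0^1(\|F\|^2+\|F'\|^2)\,r\,dr\le C/\kappa$. Choose $r_0\in(1/2,1)$ with $\|F(r_0)\|^2\le C/\kappa$. Integrating $F'$ from $r$ to $r_0$ and using the Cauchy--Schwarz inequality, we get
\[
\|F(r)\|^2\le C\kappa^{-1}\big(1+\log(1/r)\big),\qquad 0<r<1/2 .
\]
Integration along circles gives $\int_0^1\|G(r)\|^2\,dr/r\le C\|\nabla u\|_{L^2(Q)}^2\le C$.

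Let $\Delta(z)$ be the restriction of $\rho_T-\rho_{T'}$ to $\Sigma$. By~\eqref{eq:korn2} the gradients of $\rho_T$ and $\rho_{T'}$ are bounded by $C$, so that $|G(r)-F(r)-\Delta|\le Cr$. Therefore
\[
\|\Delta\|^2\le C\Big(\|G(r)\|^2+\kappa^{-1}\big(1+\log(1/r)\big)+r^2\Big).
\]
We average this inequality for the measure $dr/r$ over $e^{-2\sqrt\kappa}<r<e^{-\sqrt\kappa}$, an interval of mass $\sqrt\kappa$. This gives $\|\Delta\|^2\le C\kappa^{-1/2}$. Since $\Delta$ is affine, its maximum is at most $C\|\Delta\|$.
\end{proof}

\section{Linear Systems as Composites}
\label{sec:composite}

The direction $e_d$ is called vertical. We first describe the linear systems to be realized.

\begin{definition}[Diagram]
\label{def:diagram}
The points of $\{1,\dots,n\}^d$ are called sites. A diagram of size $n$ consists of
\begin{itemize}
\item a partition of the sites into vertical segments, called the unknowns;
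\item disjoint horizontal boxes of sites (segments if $d=2$, rectangles if $d=3$), called the equations;
\item a coefficient $\sigma(g)\in\{-1,0,1\}$ for each site $g$.
\end{itemize}
If $x$ is a vector indexed by the unknowns, $x(g)$ denotes its entry for the unknown containing $g$. The matrix $B$ of the diagram is defined by
\[
(Bx)_R:=\sum_{g\in R}\sigma(g)\,x(g)\qquad\text{for each equation }R .
\]
\end{definition}

For example, if $d=2$, the unknowns are the full vertical lines and the equations are the full horizontal lines, then $B$ is an arbitrary matrix with entries in $\{-1,0,1\}$.

The value of an unknown will be the common rotation of a stack of stiff blocks. A horizontal rod transmits the horizontal displacement at its own height. If one rod enters a block and another leaves it one unit higher, the transmitted displacement changes by minus the rotation of the block. A chain of blocks and rods therefore adds up the terms of an equation.

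\paragraph{Blocks.}
Let $Q:=(0,22n+22)^d$. For $b\in\{1,\dots,2n+1\}^d$, the \emph{block} $b$ is the cube $K_b:=11b+[0,8]^d$. Its \emph{level} is $b_d$ and its \emph{column} is $\bar b:=(b_1,\dots,b_{d-1})$. A column is \emph{active} if all its coordinates are even, and \emph{passive} otherwise. The blocks $2g$ and $2g+e_d$ are said to belong to the site $g$ and to the unknown containing $g$. The \emph{base} is the slab $[11,22n+19]^{d-1}\times[11,19]$, which contains all blocks of level $1$.

\paragraph{Connectors.}
Two neighbouring blocks $b$ and $b+e_i$ may be joined by a connector. We give its coordinates relative to the point $11b$, for $d=3$. For $d=2$ the middle factor and the second line of the table are deleted. A \emph{rod of offset} $\delta\in\{-1,0,1\}$ joins horizontal neighbours, and we put $h:=4+\delta$. A \emph{strut} at abscissa $\xi$ joins vertical neighbours. Both consist of two teeth and a link:
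\[
{\small
\begin{array}{l|lll}
&\text{first tooth}&\text{link}&\text{second tooth}\\ \hline
\text{rod, }i=1&[8,9]{\times}[3,4]{\times}[h{-}1,h]&[9,10]{\times}[3,4]{\times}[h,h{+}1]&[10,11]{\times}[3,4]{\times}[h{-}1,h]\\
\text{rod, }i=2&[3,4]{\times}[8,10]{\times}[h{-}1,h]&[4,5]{\times}[9,10]{\times}[h,h{+}1]&[5,6]{\times}[9,11]{\times}[h{-}1,h]\\
\text{strut}&[\xi{-}1,\xi]{\times}[3,4]{\times}[8,9]&[\xi,\xi{+}1]{\times}[3,4]{\times}[9,10]&[\xi{-}1,\xi]{\times}[3,4]{\times}[10,11]
\end{array}}
\]
A \emph{parallelogram} is the pair of struts $\xi=2$ and $\xi=6$. A \emph{weld} between vertical neighbours is the solid bar $[3,4]\times[3,4]\times[8,11]$.

The transverse coordinates of every connector lie in $[1,7]$, so connectors of different pairs of blocks are disjoint. Each tooth is attached to its own block by a face, and touches neither the other block nor the other tooth. The link meets each tooth in a set of dimension $d-2$, which we call a \emph{hinge}. For $d=3$ all hinges are parallel to $e_2$. In the coordinates $(y_1,y_d)$, the two hinges of a rod differ by $(1,0)$, and those of a strut differ by $(0,1)$.

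\begin{definition}[Composite of a diagram]
\label{def:composite}
The stiff phase $S\subset Q$ is the union of the base, the blocks and the following connectors.
\begin{itemize}
\item For each equation, let $g^1,\dots,g^r$ be its sites, ordered along a path which runs through its rows parallel to $e_1$ alternately forwards and backwards. Define the columns
\[
\ell_0:=2\bar g^1-e_1,\quad \ell_{2j-1}:=2\bar g^j,\quad \ell_{2j}:=\bar g^j+\bar g^{j+1}\ \ (1\le j<r),\quad \ell_{2r}:=2\bar g^r\pm e_1,
\]
where the sign is the direction of the last row. These columns are alternately passive and active. Their blocks of level $2g^1_d$ form the lower rail of the equation, and those of level $2g^1_d+1$ form its upper rail. Consecutive blocks of a rail are joined by a rod. The offset is $\sigma(g^j)$ between $\ell_{2j-1}$ and $\ell_{2j}$ on the upper rail, and $0$ in all other cases. The two rails are welded together in the columns $\ell_0$ and $\ell_{2r}$.
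\item Two vertical neighbours are joined by a parallelogram if they belong to the same unknown, or if their column is passive and they are not welded.
\end{itemize}
\end{definition}

An inner passive column of an equation lies between two sites of its box, whereas an end column lies on the border of the box. Hence two equations can share only welded end blocks, and no pair of blocks receives two different connectors. We call \emph{bodies} the components of $S$ for the adjacency of voxels through $(d-1)$-dimensional faces. They are the links and, together with their teeth, the base, the welded pairs and the remaining blocks. Different bodies meet only along hinges.

If $m$ is the centre of $K_b$, we define the mean rotation of $u$ on the block $b$ by
\[
r_b(u):=\int_{K_b}u\cdot \psi_b\Big/\int_{K_b}|\psi_b|^2,\qquad \psi_b(y):=(y_1-m_1)\,e_d-(y_d-m_d)\,e_1 .
\]
For a rigid motion, $r_b(\rho)=\partial_1\rho_d$. Let $*$ denote the block $(1,\dots,1)$ of the base. For an unknown $v$ with lowest block $b$, we set
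\[
\boxed{\ \theta_v(u):=r_b(u)-r_*(u)\ }
\]
and we write $\theta(u)$ for the vector of these numbers.

\begin{lemma}[Realization Lemma]
\label{lem:realization}
For every diagram of size $n$, its composite has the following properties for all $\kappa\ge1$.
\begin{itemize}
\item[(i)] For each $x\in\ker B$ there is a continuous field $u_x$, multilinear on each voxel and zero on $\partial Q$, such that
\[
\theta(u_x)=x,\qquad \strain(u_x)=0\ \text{ on }S,\qquad\|\nabla u_x\|_{L^\infty(Q)}\le Cn^p|x| .
\]
In particular $a_Q(u_x,u_x)^{1/2}\le Cn^p|x|$.
\item[(ii)] For all $u\in H^1(Q)^d$, we have $|B\,\theta(u)|_\infty\le Cn^p\kappa^{-1/4}|u|_Q$.
\item[(iii)] Assume that the unknowns are the full vertical lines, and that $u\in H^1(Q)^d$ vanishes outside a set of volume $s\le n^d$. Then $|\theta_v(u)|\le Cn^p\kappa^{-1/4}|u|_Q$ for all unknowns $v$, with at most $s/n$ exceptions.
\end{itemize}
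\end{lemma}
\begin{proof}
We begin with the kinematics of the connectors. A \emph{plane motion} is a field
\begin{equation}
\label{eq:plane}
(t-\omega y_d)\,e_1+(t'+\omega y_1)\,e_d ,
\end{equation}
and $\omega$ is its rotation. Suppose that two neighbouring blocks $b,b'$ move, with their teeth, by plane motions. Let $\omega_b$ be the rotation of $b$ and $t_b$ its horizontal displacement at mid-height. There is a plane motion of the link of a rod which matches both teeth at the hinges if and only if the horizontal displacements at the two hinges are equal. For a strut, the vertical displacements must be equal. Since a parallelogram has two struts at different abscissae, we obtain
\begin{equation}
\label{eq:kinematics}
\begin{array}{ll}
\text{rod of offset }\delta:& t_b-\delta\,\omega_b=t_{b'}-\delta\,\omega_{b'},\\[.3em]
\text{parallelogram}:& \omega_b=\omega_{b'}\ \text{ and equal vertical displacements of the centres},\\[.3em]
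\text{weld, }b'=b+e_d:& \omega_b=\omega_{b'}\ \text{ and }\ t_{b'}=t_b-11\,\omega_b .
\end{array}
\end{equation}
The last line holds because welded blocks have the same motion.\\

$\bullet$ Mechanisms, property (i).\\
Let $x\in\ker B$. The base is kept fixed, and block $b$ receives the motion $t_be_1+\omega_b\psi_b$. We take $\omega_b:=x(g)$ if $b$ belongs to the site $g$, and $\omega_b:=0$ otherwise. On the upper rail of an equation we take
\[
t_b:=-\sum_{l=1}^{j}\sigma(g^l)\,x(g^l)\qquad\text{in the columns }\ell_{2j-1}\text{ and }\ell_{2j},\quad 1\le j\le r,
\]
and we take $t_b:=0$ for all other blocks. Since $Bx=0$, all welded blocks are at rest. The conditions~\eqref{eq:kinematics} for rods and parallelograms hold, so every link has a matching motion. We have thus defined a continuous field on $S$ which is rigid on each voxel and bounded by $Cn^{d-1}|x|$. Let $u_x$ be the multilinear interpolant of its values at the vertices in $S$ and of the value zero at all other vertices. Interpolation reproduces affine fields, so $u_x$ has the stated properties.\\

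$\bullet$ Approximate equations, property (ii).\\
Let $\eta:=\kappa^{-1/4}|u|_Q$, and write $X\approx Y$ for $|X-Y|\le Cn^p\eta$. Each of the finitely many steps below adds up at most $Cn^d$ such relations or multiplies them by at most $Cn$, so $p$ remains an absolute constant.

A rigid motion is determined by its values on a $(d-1)$-dimensional face. By Lemma~\ref{lem:hinge}, two stiff voxels with such a face in common therefore satisfy $|\rho_T-\rho_{T'}|\le Cn\eta$ on $\overline Q$. Summing along paths of voxels, we can assign to each body one rigid motion $\rho$ with $\rho\approx\rho_T$ on $\overline Q$ for all its voxels $T$. By Lemma~\ref{lem:hinge} again, the motions of two hinged bodies agree up to $\approx$ on the hinge. If $d=3$, they then agree up to $\approx$ on the part of the line through the hinge which lies in $\overline Q$, and in particular at its point in the plane $y_2=0$.

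We subtract the motion of the base from all these motions. If $d=3$, we also restrict them to the plane $y_2=0$ and discard their second component. The resulting fields have the form~\eqref{eq:plane} and match at the hinges up to $\approx$. Hence their parameters $t_b,\omega_b$ satisfy~\eqref{eq:kinematics} with $\approx$ in place of equality. By~\eqref{eq:korn2} we also have $\omega_b\approx r_b(u)-r_*(u)$.

A passive block is connected to the base by parallelograms and welds, and the blocks of an unknown are connected by parallelograms. Thus
\begin{equation}
\label{eq:rotations}
\omega_b\approx0\ \text{ if the column of $b$ is passive},\qquad \omega_b\approx\theta_v(u)\ \text{ if $b$ belongs to }v .
\end{equation}
Consider an equation $R$, and let $t^-_j$, $t^+_j$ be the values of $t_b$ in the column $\ell_j$ on its lower and upper rails. With $x:=\theta(u)$, the rods and the welds give
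\[
t^-_{2r}\approx t^-_0,\qquad t^+_{2j}\approx t^+_{2j-2}-\sigma(g^j)\,x(g^j),\qquad t^+_0\approx t^-_0,\qquad t^+_{2r}\approx t^-_{2r}.
\]
Summing over $j$, we find $(Bx)_R\approx0$.\\

$\bullet$ Fields with small support, property (iii).\\
Call a block \emph{still} if $u$ vanishes on a subset $D$ of at least half its volume. An affine function $\varphi$ satisfies $\|\varphi\|_{L^2(D)}\ge c|\nabla\varphi|$, because for $\nabla\varphi\ne0$ the set $\{|\varphi|\le t|\nabla\varphi|\}$ is a slab of thickness $2t$. On a still block, the rigid motion $\rho$ of its body, before subtraction of the motion of the base, satisfies $\|\rho\|_{L^2(D)}=\|\rho-u\|_{L^2(D)}\approx0$. Hence $r_b(u)\approx0$.

At most $s$ blocks are not still, and there are more than $n^d\ge s$ blocks in passive columns. One of these is still, and~\eqref{eq:rotations} gives $r_*(u)\approx0$. By~\eqref{eq:rotations} again, $\theta_v(u)\approx0$ as soon as $v$ has a still block. Each unknown has $2n$ blocks, so at most $s/n$ unknowns have none.
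\end{proof}

\section{Lower Bounds for Domain Decomposition Methods}
\label{sec:lower}

We need a diagram with many solutions, none of which is close to being sparse. We use the following consequence of the restricted isometry property of random sign matrices~\cite[Theorem~5.2]{BDDW}. There is an absolute constant $\gamma\in(0,1)$ such that for every even $n$ some matrix $H\in\{-1,1\}^{(n/2)\times n}$ satisfies
\begin{equation}
\label{eq:rip}
|Hx|\ge\tfrac12|x|\qquad\text{for all $x\in\R^n$ with at most $\gamma n$ nonzero entries.}
\end{equation}
The cited theorem gives this for large $n$. The remaining values are covered by decreasing $\gamma$ until $\gamma n<1$ for all of them.

\begin{lemma}
\label{lem:code}
For every even $n$ there is a diagram of size $n$, whose unknowns are the full vertical lines, such that $\dim\ker B\ge(n/2)^{d-1}$ and the following holds. If $|Bx|_\infty\le\eta$ and at most $(\gamma n)^{d-1}$ entries of $x$ exceed $\eta$ in modulus, then $|x|_\infty\le16\,n^4\eta$.
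\end{lemma}
\begin{proof}
For $d=2$ we take $B:=H$. Let $x'$ be the part of $x$ made of the entries which exceed $\eta$. Then $|Hx'|_\infty\le(n+1)\eta$, and~\eqref{eq:rip} gives $|x|_\infty\le4n^2\eta$.

For $d=3$ the unknowns form an $n\times n$ matrix $X$, and the equations are $HX=0$ and $HX^T=0$. The entry $(i,j)$ of $HX$ occupies the line of sites $(\cdot,j,i)$, and that of $HX^T$ occupies the line $(j,\cdot,n/2+i)$. The kernel is $\ker H\otimes\ker H$. At most $\gamma n$ columns of $X$ have more than $\gamma n$ entries exceeding $\eta$. By the case $d=2$, all other columns are bounded by $4n^2\eta$. We may then apply the case $d=2$ to each row of $X$, with $4n^2\eta$ in place of $\eta$.
\end{proof}

The next result provides a large space of errors which are almost invisible to all subdomains of a given volume at once.

\begin{theorem}
\label{th:main}
There is $c_0>0$ such that for every $L$ and every $1\le s\le c_0N$ there is a stiff phase $S\subset\Omega$ with the following property. For every $\kappa\ge1$ and every $V$ satisfying Assumption~\ref{ass:V}, there is a subspace $W\subset V$ with
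\[
\dim W\ge c\,N/s^{1/d}
\]
such that every family of subspaces with $|\Omega_i|\le s$ for all $i$ satisfies
\begin{equation}
\label{eq:main}
\sum_{i=1}^J\|P_iw\|_a^2\le k_1^2\,\epsilon^2\,\|w\|_a^2\quad\text{for all }w\in W,\qquad \epsilon:=C\,s^p\,\kappa^{-1/4}.
\end{equation}
\end{theorem}
\begin{proof}
Let $n$ be the least even integer with $\gamma^{d-1}n^d\ge s$, so that $s\le n^d\le Cs$. If $c_0$ is small enough, $\Omega$ contains at least $cN/n^d$ disjoint cubes $Q$ of side $22n+22$ with integer vertices. In each of them we place the composite of the diagram of Lemma~\ref{lem:code}, and we denote by $\theta^Q$ the corresponding map.\\

$\bullet$ The space $W$.\\
For $x=(x_Q)_Q$ with all $x_Q\in\ker B$, define $w_x\in V$ by
\[
a(w_x,v)=\sum_Qx_Q\cdot\theta^Q(v)\qquad\forall v\in V .
\]
Let $u$ be equal to the mechanism $u_{x_Q}$ of Lemma~\ref{lem:realization}(i) in each cube, and to zero elsewhere. Then $u\in V_h\subset V$, $a(w_x,u)=|x|^2$ and $\|u\|_a\le Cn^p|x|$. Therefore
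\begin{equation}
\label{eq:wx}
|x|\le Cn^p\|w_x\|_a .
\end{equation}
In particular $x\mapsto w_x$ is injective. Its image $W$ has dimension at least $cNn^{-d}(n/2)^{d-1}\ge cN/s^{1/d}$.\\

$\bullet$ Estimate in one cube.\\
Let $z\in V$ vanish in $Q$ outside a set of volume at most $s$. Since $s/n\le(\gamma n)^{d-1}$, Lemma~\ref{lem:realization}(ii) and~(iii) allow us to apply Lemma~\ref{lem:code} to $\theta^Q(z)$. This gives
\begin{equation}
\label{eq:onecube}
|\theta^Q(z)|\le Cn^p\kappa^{-1/4}|z|_Q .
\end{equation}
Now let $z_i\in V_i$ for $1\le i\le J$. The numbers $|\Omega_i\cap Q|$ are at most $s$, and their sum is at most $k_1|Q|\le Ck_1s$. Filling groups one after the other, we can split the indices into at most $Ck_1$ groups, in each of which these numbers add up to at most $s$. For a group $G$, estimate~\eqref{eq:onecube} applies to $z_G:=\sum_{i\in G}z_i$. Moreover $|z_G|_Q^2\le k_1\sum_{i\in G}|z_i|_Q^2$, by the Cauchy--Schwarz inequality at each point. Summing over the groups, we get
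\begin{equation}
\label{eq:groups}
\Big|\theta^Q\Big(\sum_iz_i\Big)\Big|\le Ck_1n^p\kappa^{-1/4}\Big(\sum_i|z_i|_Q^2\Big)^{1/2}.
\end{equation}

$\bullet$ Summation over the cubes.\\
We take $z_i:=P_iw_x$. By~\eqref{eq:groups} and~\eqref{eq:korn1},
\[
\sum_i\|z_i\|_a^2=a\Big(w_x,\sum_iz_i\Big)=\sum_Qx_Q\cdot\theta^Q\Big(\sum_iz_i\Big)
\le Ck_1n^p\kappa^{-1/4}\,|x|\,\Big(\sum_i\|z_i\|_a^2\Big)^{1/2}.
\]
Together with~\eqref{eq:wx} and $n\le Cs$, this proves~\eqref{eq:main}.
\end{proof}

\paragraph{Two-level methods.}
Whenever a condition number is mentioned, $V$ is finite dimensional, $A$ is the matrix of $a$, and $M^{-1}$ is symmetric positive definite. Let $V_0\subset V$ be any coarse space; it is not counted in $k_1$. We consider all preconditioners such that
\begin{equation}
\label{eq:class}
M^{-1}A=\sum_{i=0}^JT_i,\qquad T_i\text{ is $a$-symmetric and nonnegative},\qquad\ima T_i\subset V_0+V_i .
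\end{equation}
This class contains the additive methods. It also contains~\eqref{eq:hybrid} for every $\tilde E$ and all $C_i$, since $(I-\tilde P_0)V_i\subset V_0+V_i$. It thus covers GenEO, GenEO-2 and the modification of GenEO-2 in~\cite{Nataf}, with exact or inexact coarse solves.

\begin{corollary}
\label{cor:twolevel}
Consider the composite of Theorem~\ref{th:main} and a preconditioner of the form~\eqref{eq:class} with $|\Omega_i|\le s$ for $1\le i\le J$. If $(2k_1+1)\dim V_0<\dim W$, then
\[
\cond(M^{-1}A)\ge\frac1{2k_1^2\epsilon^2}.
\]
\end{corollary}
\begin{proof}
Let $P_0$ and $\Pi_i$ be the $a$-orthogonal projections on $V_0$ and on $V_0+V_i$. For $i\ge1$, let $Y_i\subset V_i$ be spanned by the eigenvectors of $P_iP_0P_i$ with eigenvalue larger than $1/2$. By~\eqref{eq:overlap},
\[
\sum_{i\ge1}\dim Y_i\le2\sum_{i\ge1}\tr(P_0P_iP_0)\le2k_1\dim V_0 .
\]
Hence there is $w\in W$ with $\|w\|_a=1$ which is $a$-orthogonal to $V_0$ and to all $Y_i$.

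Let $v\in V_0+V_i$, and write $v=v_0+y+z$ with $v_0\in V_0$, $y\in Y_i$ and $z\in V_i$ orthogonal to $Y_i$. We have $a(y,z)=a(P_0y,z)=0$, so that
\[
\|v\|_a^2\ge\|(I-P_0)(y+z)\|_a^2\ge\|(I-P_0)z\|_a^2\ge\tfrac12\|z\|_a^2 .
\]
Since $a(w,v)=a(w,z)$, it follows that $\|\Pi_iw\|_a^2\le2\|P_iw\|_a^2$. Let $\lambda_{\min}$ and $\lambda_{\max}$ be the extreme eigenvalues of $M^{-1}A$. We have $T_i=\Pi_iT_i\Pi_i$, $0\le T_i\le\lambda_{\max}I$ and $\Pi_0w=0$. Thus, by~\eqref{eq:main},
\[
\lambda_{\min}\le\sum_{i=0}^Ja(T_iw,w)\le\lambda_{\max}\sum_{i=1}^J\|\Pi_iw\|_a^2\le2k_1^2\epsilon^2\,\lambda_{\max}.
\]
\end{proof}

\paragraph{Any number of levels.}
A multilevel Schwarz or Galerkin multigrid method solves problems in local subspaces on each level and in a coarsest space. We gather all of these, viewed as subspaces of $V$, in a single family. If the overlap is bounded on each level, $k_1$ is at most proportional to the number of levels.

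\begin{corollary}
\label{cor:multilevel}
Consider the composite of Theorem~\ref{th:main} with $s=c_0N\ge1$. There is $c>0$ such that the following holds for every family of subspaces with
\[
\max_i\dim V_i\le c\,N^{1-1/d}/k_1 ,
\]
without any restriction on the sets $\Omega_i$.
\begin{itemize}
\item[(i)] If $M^{-1}A=\sum_iT_i$, where $T_i$ is $a$-symmetric and nonnegative with $\ima T_i\subset V_i$, then $\cond(M^{-1}A)\ge(k_1\epsilon)^{-2}$.
\item[(ii)] Consider any iteration whose steps add to the iterate an element of one of the $V_i$ without increasing the energy norm of the error. For some initial error, at least $(4k_1\epsilon)^{-1}$ steps are needed to halve this norm.
\end{itemize}
\end{corollary}
\begin{proof}
At most $k_1/c_0$ of the sets $\Omega_i$ have a volume larger than $s$. For $c$ small, the dimensions of the corresponding subspaces add up to less than $\dim W$. Let $w\in W$ with $\|w\|_a=1$ be $a$-orthogonal to them. Applying~\eqref{eq:main} to the other subspaces, we get
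\begin{equation}
\label{eq:invisible}
\sum_{i=1}^J\|P_iw\|_a^2\le k_1^2\epsilon^2
\end{equation}
for the whole family. Part (i) follows from $a(T_iw,w)\le\lambda_{\max}\|P_iw\|_a^2$. For part (ii), take $w$ as the initial error. Every correction has norm at most $2$, so by~\eqref{eq:invisible} the error $e$ after $j$ steps satisfies $\|e\|_a\ge a(w,e)\ge1-2jk_1\epsilon$.
\end{proof}

Part (ii) covers multiplicative V- and W-cycles. Nested hybrid formulas with Dirichlet solves make $M^{-1}A$ a polynomial without constant term in the $P_i$. For any fixed such polynomial, \eqref{eq:invisible} shows that the smallest eigenvalue tends to zero as $\kappa\to\infty$.

\begin{remark}
The bounds on the dimensions are sharp for $V=V_h$. Cut $\Omega$ by a regular grid of spacing $\lfloor s^{1/d}\rfloor$. Let $V_i$ consist of the fields supported in the $i$-th box, and let $V_0$ be the $a$-orthogonal complement of their sum. Then $k_1=1$, $\sum_{i\ge0}P_i=I$ and $\dim V_0\le CN/s^{1/d}$. Recursive bisection, that is nested dissection, gives in the same way an $a$-orthogonal decomposition with $k_1\le C\log N$ and $\dim V_i\le CN^{1-1/d}$.
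\end{remark}

\begin{remark}
Factorized sparse approximate inverses are covered as well. Let $V=V_h$ and $M^{-1}=GG^T$, and let each nonzero column of $G$ span one subspace. A column whose support has volume larger than $c_0N$ has at least $cN$ nonzero entries. The proof of Corollary~\ref{cor:multilevel} shows that either $G$ has at least $cN^{2-1/d}$ nonzero entries, or $\cond(M^{-1}A)\ge c\sqrt\kappa/N^p$.
\end{remark}

\section{Universality for Arbitrary Solvers}
\label{sec:solvers}

We now drop all assumptions on the structure of the method. We count arithmetic operations, and $\tilde O$ hides powers of a logarithm. In this section $q\ge1$ is an arbitrary fixed number, on which the implied constants may depend.

\begin{definition}[Bounded systems and grid systems]
An integer system $Gx=f$ with size parameter $n\ge2$ is bounded if the entries of $G$ and $f$ are at most $n^q$ in modulus and if it has a solution with $|x|_\infty\le n^q$. To solve it means to compute $\tilde x$ with $|G\tilde x-f|_\infty\le n^{-q}$.

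It is a grid system if its unknowns and equations are attached to the points of $\{1,\dots,n\}^d$, at most $q$ of each per point, and if an equation at $g$ involves only unknowns at points $g'$ with $|g-g'|_\infty\le1$.
\end{definition}

Nonsingular integer systems with polynomially bounded entries and condition number are bounded. No symmetry or definiteness is required. After scaling and rounding, grid systems thus include, for instance, polynomially conditioned finite difference discretizations of the Helmholtz and Maxwell equations in arbitrary media.

\begin{definition}[Robust solver of exponent $\beta$]
Let $\beta\ge1$. The input is a stiff phase $S\subset\Omega$, an integer contrast $\kappa\le N^q$ and a load $l=r_b-r_{b'}$ made of two opposite torques. Let $u\in V$ satisfy $a(u,v)=l(v)$ for all $v\in V$. A robust solver of exponent $\beta$ returns, for every fixed $q$ in $\tilde O(N^\beta)$ operations, the moments of degree at most one on every voxel of a field $\tilde u\in V$ such that
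\[
\|\tilde u-u\|_a\le\tfrac12\|u\|_a .
\]
\end{definition}

The space $V$ may be any space satisfying Assumption~\ref{ass:V}. For $V=V_h$, the moments are obtained from the nodal values in $O(N)$ operations. Only a relative error of $1/2$ is requested, and any polylogarithmic dependence on the contrast is allowed.

\begin{theorem}
\label{th:universal}
Assume that there is a robust solver of exponent $\beta$ in dimension $d$. Then:
\begin{itemize}
\item[(i)] every bounded grid system in dimension $d$ can be solved in $\tilde O(n^{d\beta})$ operations;
\item[(ii)] if $d=2$, every bounded dense $n\times n$ system can be solved in $\tilde O(n^{2\beta})$ operations;
\item[(iii)] if $d=3$, every bounded system with $m$ nonzero entries, and size parameter $m$, can be solved in $\tilde O(m^{3\beta/2})$ operations.
\end{itemize}
Conversely, if $\lambda$ and $\mu$ are rational, statement (i) implies that there is a robust solver of exponent $\beta$ for $V=V_h$.
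\end{theorem}
\begin{proof}
Statements (ii) and (iii) are reduced to (i) in the Annex. Let $Gx=f$ be a bounded grid system. We write $\mathrm{poly}(n)$ for a bound $Cn^{q'}$, where $C$ and $q'$ may depend on $q$.\\

$\bullet$ Reduction to a homogeneous system with coefficients $0,\pm1$.\\
At each point $g$ we add an unknown $\tau_g$, with the equations $\tau_g=\tau_{g+e_i}$ between neighbours. In an equation at $g$ we multiply the right-hand side by $\tau_g$. Next, for each unknown $y=:y^{(0)}$ we add, at the same point, $O(\log n)$ unknowns and equations
\[
\hat y^{(j)}=y^{(j)},\qquad y^{(j+1)}=y^{(j)}+\hat y^{(j)} .
\]
We expand all coefficients in base two and replace $2^jy$ by $y^{(j)}$. The new system is homogeneous, has coefficients in $\{-1,0,1\}$, and has at most $r=O(\log n)$ unknowns and $r$ equations per point.

Let $\tau:=\tau_{(1,\dots,1)}$. The new system has a solution $x^*$ with $\tau=1$ and $|x^*|\le\mathrm{poly}(n)$. Moreover, for any vector with $\tau=1$, each residual of $Gx=f$ is a linear combination of the new residuals with coefficients at most $\mathrm{poly}(n)$.\\

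$\bullet$ Layout as a diagram.\\
We replace each point of $\{0,\dots,n+1\}^d$ by a cube of $(9r)^d$ sites. Unknown number $i\in\{0,\dots,r-1\}$ of the point $g$ becomes a vertical segment through the three cubes $g-e_d$, $g$ and $g+e_d$. Its offset in these cubes is $3i+(g_d\bmod3)$ along $e_1$, and $0$ along $e_2$ if $d=3$. Equation number $j\in\{0,\dots,r-1\}$ of the point $g$ becomes a horizontal section of the $3^{d-1}$ cubes $g'$ with $g'_d=g_d$ and $|g'-g|_\infty\le1$. Its vertical offset is $9j+(g_1\bmod3)$, increased by $3(g_2\bmod3)$ if $d=3$.

The segments are pairwise disjoint, and so are the sections. An equation at $g$ meets an unknown at $g'$ in exactly one site whenever $|g-g'|_\infty\le1$, and we give this site the corresponding coefficient. All other coefficients are zero. Each site outside the segments becomes a dummy unknown, on which $x^*$ is extended by zero. We obtain a diagram of size $9r(n+2)$, whose matrix $B$ is that of the new system up to zero columns. Its composite, with $\Omega:=Q$, has $N=O((n\log n)^d)$ voxels and is written down in $O(N)$ operations.\\

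$\bullet$ One elasticity solve.\\
We apply the solver to the load $l:=\theta_\tau$. By Lemma~\ref{lem:realization}(i),
\[
1=l(u_{x^*})=a(u,u_{x^*})\le\mathrm{poly}(n)\,\|u\|_a .
\]
The computed field satisfies $\|\tilde u\|_a\le\frac32\|u\|_a$ and $\theta_\tau(\tilde u)=a(u,\tilde u)\ge\frac12\|u\|_a^2$. From its moments we compute
\[
\tilde x:=\theta(\tilde u)/\theta_\tau(\tilde u),
\]
a vector for which $\tau=1$. By Lemma~\ref{lem:realization}(ii) and~\eqref{eq:korn1},
\[
|B\tilde x|_\infty\le\frac{\mathrm{poly}(n)\,\kappa^{-1/4}}{\|u\|_a}\le\mathrm{poly}(n)\,\kappa^{-1/4}.
\]
The residual of $Gx=f$ obeys a bound of the same form. It is at most $n^{-q}$ when $\kappa$ is a sufficiently large fixed power of $N$. This proves (i).\\

$\bullet$ The converse.\\
For $V=V_h$ and rational $\lambda,\mu$, multiplication by a fixed integer turns the finite element system into an integer grid system. The eigenvalues of its matrix lie in $[cL^{-2},C\kappa]$, by the inequalities of Korn and Poincar\'e. It is therefore bounded, and for a nonzero load a sufficiently small inverse polynomial residual gives the required energy error.
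\end{proof}

\begin{remark}
Let $\omega_0>2$ be an admissible exponent for matrix multiplication. Nested dissection~\cite{George,LRT} is a robust solver of exponent $\omega_0(d-1)/d$ for $V=V_h$. In two dimensions, any smaller exponent would solve dense systems in fewer than $n^{\omega_0}$ operations. In three dimensions, any exponent below $4/3$ would solve general sparse systems in subquadratic time. Neither is known for the best available $\omega_0$; see~\cite{Kelner} for the current bounds. Unlike the results of Section~\ref{sec:lower}, Theorem~\ref{th:universal} is a reduction, and it does not give an unconditional lower bound on the cost.
\end{remark}

\begin{remark}
The proofs of Theorem~\ref{th:main} and of statements (i)--(iii) use only that $\alpha\ge1$, that $\alpha\ge\kappa$ on $S$, and that $\int_{Q\setminus S}\alpha\le C|Q|$ for each cube $Q$. The stiff phase may thus be slightly thickened, so that the hinges become thin necks, or the coefficient may be smoothed. On the other hand, these are worst-case results for conforming discretizations, at a contrast which is a large power of $s$ or $N$. They say nothing about classes of coefficients which exclude hinges and thin necks, nor about nonconforming schemes which transmit no force through a hinge.
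\end{remark}

\section{Annex}
\label{sec:annex}

We write dense and sparse systems as grid systems, which proves statements (ii) and (iii) of Theorem~\ref{th:universal}. In both cases the new unknowns are copies of the $x_j$ and partial sums of the rows. The new system is therefore bounded for a larger $q$. Each original residual is a combination of the new ones with polynomially bounded coefficients.

\paragraph{Dense systems, $d=2$.}
The point $(i,j)\in\{1,\dots,n\}^2$ carries two unknowns $X_{ij}$ and $Y_{ij}$, and the equations are
\[
X_{ij}=X_{i-1,j}\ \ (i>1),\qquad Y_{ij}=Y_{i,j-1}+G_{ij}X_{ij},\qquad Y_{in}=f_i ,
\]
with $Y_{i0}:=0$. This is a grid system of side $n$, and $x_j:=X_{1j}$ solves $Gx=f$.

\paragraph{Sparse systems, $d=3$.}
We discard zero rows and columns. We use the same equations, but keep only the $m$ pairs $(i,j)$ with $G_{ij}\ne0$, which we call nodes. The indices $i-1$, $j-1$ and $n$ are replaced by the preceding nonzero entry of the column, the preceding one of the row and the last one of the row. Each node then receives at most two values from other nodes and sends at most two. It remains to carry these values along the grid, as in the layouts of Kolmogorov and Barzdin~\cite{KB}.

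Let $n:=\lceil\sqrt m\,\rceil$, and place the nodes at distinct points $(g_1,g_2,1)$ with $1\le g_1,g_2\le n$. A value sent from $g$ to $g'$ goes up to some height $h$, then along $e_1$ to $(g_1',g_2,h)$, then along $e_2$ to $(g'_1,g'_2,h)$, and finally down to $g'$. At each point of this path we add an unknown, with an equation stating that it equals the preceding one.

To choose the heights, form the bipartite multigraph with one edge $(g_2,g_1')$ for each path. Its degrees are at most $2n$. Splitting the edges alternately along Euler trails halves the maximal degree, up to rounding upwards, in linear time. Repeating this gives a proper edge colouring with at most $4n$ colours in $O(m\log m)$ operations~\cite{Gabow}. We take for $h$ the colour of the path. Each horizontal line then carries at most one portion of a path, and each vertical line at most four. We obtain a grid system of side $4n$, which by statement (i) is solved in $\tilde O(n^{3\beta})=\tilde O(m^{3\beta/2})$ operations.

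\end{document}
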